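\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}

\title{The minimum of the Mordell--Weil lattice of the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-constant map from the Hermitian curve of degree $q+1$ to an elliptic curve has degree at least $(q+1)^2/9$, and that this bound is attained when $q$ is congruent to two modulo three.
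This gives the order of growth, in each characteristic, of the minima of the unitary group lattices studied by Gross, by Dummigan, and by Dummigan and Tiep, and it gives the exact minimum in an infinite family.
We also find the order of growth for the Suzuki curves.

2020 MSC primary: 11G05, 11G20, 11H31. Secondary: 14H30, 14H51.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $k=\overline{\FF}_p$.
Suppose $C$ is a smooth projective irreducible curve of genus $g$ over $k$, and $E$ is an elliptic curve over $k$.
The maps $C\to E$, taken up to translation, form the group
\[
\Lambda(C,E)=\Hom(\Jac(C),E).
\]
The rule $\langle\varphi,\varphi\rangle=2\deg\varphi$ makes this group an even lattice, the \emph{Mordell--Weil lattice} of $E$ over $k(C)$.
If it is non-zero, its minimum is $2d(C,E)$, where $d(C,E)$ is the least degree of a non-constant map $C\to E$.
Its rank is $4g$ when $C$ and $E$ are supersingular.

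Now suppose $q=p^f$ and $E$ is supersingular.
The \emph{Hermitian curve}
\[
H_q: x^{q+1}+y^{q+1}+z^{q+1}=0
\]
is supersingular of genus $q(q-1)/2$.
Thus $\Lambda(H_q,E)$ is a lattice of rank $2q(q-1)$ with an action of $\mathrm{PGU}_3(q)$.
Earlier work on these lattices includes:
\begin{enumerate}
\item their study as globally irreducible representations when $f\le 2$, by Gross \cite[Section~14]{Gross};
\item the computation of the associated Tate--Shafarevich groups, and hence of the determinants, by Dummigan \cite{Dummigan};
\item and lower bounds for the minima of these and related lattices, by Gross \cite{Gross} and by Dummigan and Tiep \cite{DT}.
\end{enumerate}
The basic lower bound comes from comparing numbers of $\FF_{q^2}$-points.
It reads $d(H_q,E)\ge (q^3+1)/(q+1)^2$, which has order $q$.
The familiar maps from $H_q$ to elliptic curves have degree of order $q^2$.
To our knowledge, this gap has remained open.

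\begin{problem}\label{problem}
Determine the minimum of $\Lambda(H_q,E)$, or its order of growth with $q$.
\end{problem}

We show that the correct order is $q^2$.
The reason is that a pencil of small degree on $H_q$ extends to the plane.
The Picard group of the plane is discrete, and this prevents divisor classes of small degree on $H_q$ from moving along an elliptic curve.

\subsection{The Minimum for the Hermitian Curve}

In Section~\ref{Shermitian}, we find the order of growth in every characteristic, and we find the exact minimum when $q\equiv 2\bmod 3$ and $j(E)=0$.

\begin{theorem}\label{Tmain}
Let $q$ be a power of $p$ and let $E$ be a supersingular elliptic curve over $k$.
\begin{enumerate}[(i)]
\item We have $d(H_q,E)\ge (q+1)^2/9$.
\item If $q\equiv 2\bmod 3$ and $j(E)=0$, then equality holds, so the minimum of $\Lambda(H_q,E)$ is $2(q+1)^2/9$.
\item If $j(E)\in\{0,1728\}$, then $d(H_q,E)\le (q+1)^2/4$.
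For any $E$, we have $d(H_q,E)\le c_p(q+1)^2$, where $c_p$ depends only on $p$.
\end{enumerate}
\end{theorem}

We also show that every map attaining the bound in (i) is the restriction of an endomorphism of $\PP^2$; see Proposition~\ref{Pequality}.

\subsection{The Suzuki Curves}

Suppose $p=2$ and $q=2q_0^2$, where $q_0\ge 2$ is a power of $2$.
The \emph{Suzuki curve} $S_q$ has affine equation $y^q+y=x^{q_0}(x^q+x)$.
It is supersingular of genus $q_0(q-1)$.
In Section~\ref{Ssuzuki}, we embed it in a rational surface with large self-intersection and deduce that the minimum is again proportional to the rank.

\begin{theorem}\label{Tsuzuki}
Let $E$ be the supersingular elliptic curve in characteristic $2$. Then
\[
q_0(q+2q_0+1)/9\ \le\ d(S_q,E)\ \le\ q_0q/2.
\]
\end{theorem}

\subsection{Consequences for the Lattices}

The \emph{Hermite invariant} of a lattice $\Lambda$ of rank $N$ is $\gamma(\Lambda)=\min(\Lambda)/\det(\Lambda)^{1/N}$.
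In Section~\ref{Slattice}, we combine Theorem~\ref{Tmain} with an estimate for the determinant.

\begin{theorem}\label{Tlattice}
Let $E$ be supersingular, let $\Lambda=\Lambda(H_q,E)$, and let $N=2q(q-1)$.
\begin{enumerate}[(i)]
\item If $q=p^2$, then dividing the form on $\Lambda$ by $p$ gives an even unimodular lattice whose minimum is at least $2(p^2+1)^2/(9p)>N^{3/4}/8$.
If $j(E)\in\{0,1728\}$, its minimum is at most $(p^2+1)^2/(2p)$.
\item For every $q$, we have $\gamma(\Lambda)\ge (N/9)\exp\bigl(-18\sqrt{\log p\,\log N}\bigr)$.
In particular, $\gamma(\Lambda)=N^{1-o(1)}$ for fixed $p$.
\end{enumerate}
\end{theorem}

The unimodular lattices in (i) are those of Gross; the new information is the size of their minima.
For comparison, the Barnes--Wall lattice of rank $N$ has Hermite invariant $\sqrt{N/2}$.
We do not claim any packing records: constructions such as \cite{RT} give Hermite invariants linear in $N$.

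\subsection{Relation to Previous Work}

The lower bound uses a method from the study of points of low degree on curves over number fields.
Abramovich and Harris \cite{AH} produced linear series by adding divisors whose classes move in an abelian variety.
Debarre and Klassen \cite{DK} studied smooth plane curves.
Smith and Vogt \cite{SV} combined these ideas with Lazarsfeld's vector bundle technique \cite{Lazarsfeld} and obtained the threshold $C^2/9$ for ample curves on regular surfaces in characteristic $0$.
The proof of Theorem~\ref{Tbound} is their argument, carried out on a rational surface in any characteristic, and we claim no originality for that method.
Our contribution is to show that it is sharp for $H_q$, to describe the case of equality, and to find a surface on which it applies to $S_q$.

Ma and Wang \cite{MW} recently proved that a separable map of degree at most $q/3$ from $H_q$ to a curve of genus at least two is Galois.
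The lower bound for degrees in \cite[Lemma~2.3]{MW} comes from point counting, and it gives $q^2/(q+2)$ for an elliptic target.

The determinant computation follows the approach of Dummigan \cite{Dummigan}, by orbits of characters in crystalline cohomology.
Ulmer \cite{Ulmer} estimated similar sums over orbits in his work on the Brauer--Siegel ratio.

\section{A Lower Bound for the Degree}\label{Sbound}

In this section, $S$ is a smooth projective rational surface over an algebraically closed field, and $C\subset S$ is a smooth irreducible curve with $C^2>0$.
In particular, $C$ is nef.
We write Picard groups additively.

\subsection{Extending a Pencil}

We use Bogomolov's inequality, which holds on rational surfaces in every characteristic: a rank two vector bundle on $S$ with $c_1^2>4c_2$ is not slope semistable for any ample divisor \cite[Theorem~7]{SB}; see also \cite[Section~7]{Langer}.
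Only Theorem~\ref{Tsuzuki} depends on this result, since we give a direct argument for $\PP^2$.

\begin{lemma}\label{Lpencil}
Suppose $L\in\Pic(C)$ is base point free of degree $\delta$, where $0<4\delta<C^2$.
Then there is $M\in\Pic(S)$ such that $M|_C-L$ is effective and $\mu=M\cdot C$ satisfies
\begin{equation}\label{Emu}
\mu\le C^2/2 \quad\text{and}\quad \mu(1-\mu/C^2)\le\delta.
\end{equation}
\end{lemma}

\begin{proof}
Choose sections $s_1,s_2$ that generate $L$, and let $\cF$ be the kernel of the resulting surjection $\cO_S^{2}\to L$.
Then $\cF$ is locally free of rank two, with $c_1(\cF)=-C$ and $c_2(\cF)=\delta$.
If $\cO_S(-M)\subset\cF$ is a saturated invertible subsheaf, then the quotient is $I_Z(M-C)$ for a finite subscheme $Z$. So
\begin{equation}\label{Ec2}
\delta=M\cdot(C-M)+\len(Z)\ge M\cdot(C-M).
\end{equation}

{\bf Claim:} There is such a subsheaf with $\mu\le C^2/2$.

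\emph{Proof of claim:}
First suppose $S=\PP^2$ and $C$ has degree $n$. Let $t=\lfloor (n-1)/2\rfloor$. Then
\[
\chi(\cF(t))=(t+1)(t+2)-\delta-tn+n(n-3)/2\ge n^2/4-\delta>0.
\]
By Serre duality, $h^2(\cF(t))=h^0(\cF(n-t-3))$, and $n-t-3\le t$.
Thus $H^0(\cF(m))\ne0$ for some $m\le t<n/2$.
The least such $m$ gives a saturated subsheaf $\cO(-m)$, with $\mu=mn<n^2/2$.

For general $S$, Bogomolov's inequality gives a saturated subsheaf $\cO_S(-M)$ such that $C-2M$ has positive degree on an ample divisor.
By \eqref{Ec2}, $(C-2M)^2\ge C^2-4\delta>0$.
Hence $C-2M$ is big, and $(C-2M)\cdot C\ge0$ because $C$ is nef. This proves the claim.

The Hodge index theorem gives $M^2\le\mu^2/C^2$, so \eqref{Emu} follows from \eqref{Ec2}.
The inclusion $\cO_S(-M)\subset\cO_S^2$ is a non-zero pair $(F_1,F_2)$ of sections of $M$ with $F_1s_1+F_2s_2=0$ on $C$.
No non-zero section of $M$ vanishes on $C$, because $(M-C)\cdot C<0$.
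The kernel of $\cO_C^2\to L$ is the dual of $L$, so
\begin{equation}\label{Esigma}
(F_1,F_2)|_C=\sigma\cdot(s_2,-s_1)
\end{equation}
for a non-zero section $\sigma$ of $M|_C-L$.
\end{proof}

\subsection{Elliptic Families of Divisors}

\begin{notation}\label{Nfamily}
Let $\varphi:C\to E$ be a map of degree $d>0$ to an elliptic curve.
Let $A\subset\Pic^0(C)$ be the image of $\Pic^0(E)$ under $\varphi^*$.
It is an elliptic curve, since $\varphi_*\varphi^*=d$.
A \emph{family of degree $e$} is a coset of $A$ in $\Pic^e(C)$ all of whose classes are effective.
A family is \emph{minimal} if there is no family of smaller degree.
\end{notation}

The fibers of $\varphi$ give a family of degree $d$, and every family has positive degree.
The effective classes form a closed subset of $\Pic^e(C)$.
So a coset of $A$ that contains infinitely many effective classes is a family.

\begin{lemma}\label{Lfree}
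Suppose $\cB$ and $\cB'$ are minimal families.
Then every class in $\cB+\cB'$ is base point free, and all but finitely many $B\in\cB$ have $h^0(B)=1$.
\end{lemma}

\begin{proof}
Fix $P\in C$.
By minimality, $B-P$ is effective for only finitely many $B$ in $\cB\cup\cB'$.
This proves the second statement.
Given $L\in\cB+\cB'$, we can therefore choose $B\in\cB$ so that neither $B-P$ nor $(L-B)-P$ is effective.
The sum of effective divisors in the classes $B$ and $L-B$ is a member of $|L|$ that avoids $P$.
\end{proof}

\begin{theorem}\label{Tbound}
Every non-constant map from $C$ to an elliptic curve has degree at least $C^2/9$.
\end{theorem}

\begin{proof}
After extending scalars, we may assume the ground field is uncountable.
Let $\cB$ be a minimal family and let $e\le d$ be its degree. Assume that $e<C^2/9$.

By Lemma~\ref{Lfree}, we can apply Lemma~\ref{Lpencil} to each $L\in\cB+\cB$, with $\delta=2e<2C^2/9$.
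The function $\mu(1-\mu/C^2)$ is increasing for $\mu\le C^2/2$, and it equals $2C^2/9$ at $\mu=C^2/3$.
So \eqref{Emu} forces $\mu<C^2/3$.
Since $\mu\ge\delta>0$, it follows that
\[
2\mu/3<\mu(1-\mu/C^2)\le 2e.
\]
Thus $M|_C-L$ is effective of degree $\mu-2e<e$.

The group $\Pic(S)$ is countable, so a single $M$ occurs for infinitely many $L$.
For this $M$, the coset $M|_C-(\cB+\cB)$ is a family of degree less than $e$, which is a contradiction.
\end{proof}

\subsection{The Case of Equality}

\begin{proposition}\label{Pequality}
Suppose $C\subset\PP^2$ has degree $n=3m$ and $\varphi:C\to E$ has degree $m^2$.
Then there are an embedding of $E$ as a plane cubic and a morphism $\Phi:\PP^2\to\PP^2$, given by forms of degree $m$, such that $C=\Phi^{-1}(E)$ and $\varphi=\Phi|_C$.
\end{proposition}

\begin{proof}
By the proof of Theorem~\ref{Tbound}, the family $\cB_0$ of fibers of $\varphi$ is minimal.
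Also $\varphi$ is separable, since otherwise it would factor through a map of smaller degree to an elliptic curve.
Let $h\in\Pic(C)$ be the class of a line.

Let $\cB,\cB'$ be minimal families and let $L\in\cB+\cB'$, so $\deg L=2m^2$.
The proof of Lemma~\ref{Lpencil} gives forms $F_1,F_2$ of least degree $m'$ satisfying \eqref{Esigma}.
They are coprime, and $m'\le m$ by \eqref{Emu}.
Hence $mh-(\cB+\cB')$ is a family of degree $m^2$, so it is minimal.
Moreover $m'=m$ for all but finitely many $L$, since there is no family of smaller degree.
For these $L$, the divisor of $\sigma$ has degree $m^2$ and lies in the scheme $F_1=F_2=0$.
By B\'ezout's theorem, it equals that scheme.

Apply this first to $(\cB_0,\cB_0)$, obtaining a minimal family $\cB_1$, and then to $(\cB_0,\cB_1)$.
Since $mh-(\cB_0+\cB_1)=\cB_0$, Lemma~\ref{Lfree} shows that, for all but finitely many $a\in E$, the fiber $Z_a=\varphi^*(a)$ is a complete intersection of two curves of degree $m$.
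For such $a$, the forms of degree $m$ vanishing on $Z_a$ make up a pencil $\Pi_a$ with base locus $Z_a$.

Any two of these pencils meet, because $mh-Z_a-Z_b$ is effective.
They have no common member, because a form of degree $m<n$ has finitely many zeros on $C$.
Hence they lie in one net.
This net has no base points, so it defines a morphism $\Phi:\PP^2\to\PP^2$ of degree $m^2$, and each such $Z_a$ is a fiber of $\Phi$.
Thus $\Phi|_C$ is the composition of $\varphi$ with a birational map $E\to\Phi(C)$.
The curve $\Phi(C)$ has degree $mn/m^2=3$ and geometric genus one, so it is isomorphic to $E$.
Its pullback has degree $n$ and contains $C$, so it equals $C$.
\end{proof}

\section{Construction of Maps from the Hermitian Curve}\label{Shermitian}

The upper bounds come from quotients of $H_q$.
In characteristic $2$ we use the following lemma, which is essentially due to van der Geer and van der Vlugt \cite{GV}.

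\begin{lemma}\label{Lchar2}
Let $p=2$ and let $R(x)$ be an additive polynomial of degree $2^h$, where $h\ge1$.
Then the curve $Y:v^2+v=xR(x)$ has a map of degree $2^{h-1}$ to the supersingular elliptic curve.
\end{lemma}

\begin{proof}
The curve $Y$ has genus $2^{h-1}$ and $2$-rank $0$. Let $\iota$ be the involution $v\mapsto v+1$.
By \cite[Section~4]{GV}, the translations of $x$ that lift to $Y$ form a group $V\cong\FF_2^{2h}$.
Their lifts form a central extension of $V$ by $\langle\iota\rangle$, in which squaring defines a quadratic form on $V$.
Any quadratic form on $\FF_2^{2h}$ vanishes on a subspace of dimension $h-1$.
The preimage of this subspace is elementary abelian, so it has a subgroup $U$ of order $2^{h-1}$ with $\iota\notin U$.

A non-trivial $\sigma\in U$ fixes only the point at infinity.
Let $i(\sigma)$ be its contribution to the different there.
A non-trivial translation of $\PP^1$ contributes $2$, so $i(\sigma)+i(\sigma\iota)=4$ by \cite[Chapter~IV, Proposition~3]{Serre}.
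Both automorphisms are wild, so $i(\sigma)=2$.
The Riemann--Hurwitz formula reads
\[
2^h-2=2^{h-1}\bigl(2g(Y/U)-2\bigr)+2(2^{h-1}-1).
\]
Thus $Y/U$ has genus $1$, and it has $2$-rank $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $n=q+1$. Part (i) is Theorem~\ref{Tbound} for $H_q\subset\PP^2$.

For (ii), write $n=3m$.
The map $(x:y:z)\mapsto(x^m:y^m:z^m)$ has degree $m^2$ and sends $H_q$ onto the Fermat cubic, which has $j$-invariant $0$.

For (iii), we use the affine model $y^q-y=x^{n}$ of $H_q$ over $k$.
Let $v=y+y^p+\cdots+y^{q/p}$, so that $v^p-v=x^n$.
If $p=2$, then $(x,v)$ defines a map of degree $q/2$ to the curve $v^2+v=x^{q+1}$.
By Lemma~\ref{Lchar2}, $d(H_q,E)\le q^2/4$.

If $p$ is odd, let $u=x^{n/2}$.
Then $(u,v)$ defines a map of degree $qn/(2p)$ to the curve $Y_p:u^2=v^p-v$.
This curve is supersingular of positive genus, so it maps onto each of the finitely many supersingular elliptic curves.
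It does not depend on $q$, which gives the constant $c_p$.

The set $\PP^1(\FF_p)$ is projectively equivalent over $k$ to the set of $(p+1)$st roots of unity.
So $Y_p$ is isomorphic to $u^2=t^{p+1}-1$.
If $j(E)=1728$, then $4\mid p+1$, and $Y_p$ maps to $E:u^2=t^4-1$ with degree $(p+1)/4$.
This includes the case $p=3$.
If $j(E)=0$ and $p\ge5$, then $3\mid p+1$, and $Y_p$ maps to $E:u^2=t^3-1$ with degree $(p+1)/3$.
The composite maps have degree at most $qn/6$ and $qn/5$, respectively.
\end{proof}

\section{A Rational Surface Containing the Suzuki Curve}\label{Ssuzuki}

Let $p=2$ and $q=2q_0^2$, with $q_0\ge2$.
We use the functions $x,y,z,w$ on $S_q$ introduced by Hansen and Stichtenoth \cite{HS}, weighted by their pole orders; see also \cite{ED} for the relations among them.

\begin{notation}
Let $\PP$ be the weighted projective space with coordinates $t,x,y,z,w$ of weights
\[
1,\quad q,\quad q+q_0,\quad q+2q_0,\quad q+2q_0+1.
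\]
Consider the weighted homogeneous polynomials
\begin{align*}
G_1&=z^{q_0}+x^{q_0+1}+y\,t^{q_0(q-1)},\\
G_2&=y^2+xz+w\,t^{q-1},\\
G_3&=w^{q_0}+x^{q_0}y+z\,t^{q_0(q-1)}.
\end{align*}
The weight of $G_3$ is $D=q_0(q+2q_0+1)$.
Let $\Sigma\subset\PP$ be defined by $G_1=G_2=0$, and let $C\subset\Sigma$ be defined by $G_3=0$.
\end{notation}

\begin{proposition}\label{Psurface}
The curve $S_q$ embeds in a smooth projective rational surface with self-intersection $D$.
\end{proposition}

\begin{proof}
On the chart $t=1$, the equations $G_1=G_2=0$ express $y$ and $w$ as polynomials in $x$ and $z$.
So this chart of $\Sigma$ is an affine plane, on which
\[
G_3=z^q+z+x^{2q_0}(x^q+x).
\]
The formulas $y=z^{q_0}+x^{q_0+1}$ and $z=y^{2q_0}+x^{2q_0+1}$ give inverse isomorphisms between this affine part of $C$ and the smooth affine curve $y^q+y=x^{q_0}(x^q+x)$.

Consider a point of $C$ with $t=0$.
If $x=0$, then all coordinates vanish, which is impossible. So $xyzw\ne0$.
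Since $w/z$ has weight one, the open set $zw\ne0$ of $\PP$ is isomorphic to the slice $w=z$, with coordinates $t,x,y,z$.
On this slice, the equations at $t=0$ are
\[
z^{q_0}=x^{q_0+1}=x^{q_0}y,\qquad y^2=xz.
\]
Their only solution with $z\ne 0$ is $x=y=z=1$; call this point $P$.
At $P$, we have
\[
dG_1=dx,\qquad dG_2=dx+dz,\qquad dG_3=dy.
\]
Thus $\Sigma$ is smooth at $P$, with local parameters $t$ and $G_3$.
It follows that $C\cong S_q$, and that $C$ lies in the smooth locus of the closure of the affine plane in $\Sigma$.

Let $S$ be a resolution of this closure that is an isomorphism over the smooth locus.
Let $B\subset S$ be the curve through $P$ with local equation $t=0$. Then $B\cdot C=1$.
The divisor of the rational function $G_3/t^D$ is $C-DB$ plus a divisor disjoint from $C$.
Intersecting with $C$ gives $C^2=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsuzuki}]
The lower bound follows from Proposition~\ref{Psurface} and Theorem~\ref{Tbound}.
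For the upper bound, let $v=y+y^2+\cdots+y^{q/2}$.
Then $(x,v)$ defines a map of degree $q/2$ to the curve
\[
v^2+v=(x^{2q_0+1})^{q_0}+x^{q_0+1}.
\]
After adding a polynomial in $x$ to $v$, this equation becomes $v^2+v=x(x^{2q_0}+x^{q_0})$.
By Lemma~\ref{Lchar2}, this curve maps to $E$ with degree $q_0$.
\end{proof}

\section{The Hermite Invariant}\label{Slattice}

In this section, $E$ is supersingular, $n=q+1$, $g=q(q-1)/2$, and $\Lambda=\Lambda(H_q,E)$ has rank $N=4g$.

\subsection{The Determinant}

\begin{notation}
Let $I$ be the set of triples $\alpha=(a,b,c)$ of non-zero elements of $\ZZ/n\ZZ$ with sum $0$. It has $2g$ elements.
Writing $\{\cdot\}$ for the fractional part, define
\[
s(\alpha)=3-2\bigl(\{a/n\}+\{b/n\}+\{c/n\}\bigr)\in\{\pm1\},\qquad
\Sigma_j(\alpha)=\sum_{i=0}^{j-1}s(p^i\alpha).
\]
Since $p^f\equiv-1\bmod n$ and $s(-\alpha)=-s(\alpha)$, we have
\begin{equation}\label{Eperiod}
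\Sigma_{j+f}(\alpha)=\Sigma_f(\alpha)-\Sigma_j(\alpha).
\end{equation}
So $\Sigma_j(\alpha)$ has period $2f$ in $j$. Let $\epsilon(\alpha)=\max_{j\ge0}\bigl(-\Sigma_{2j}(\alpha)/2\bigr)$.
\end{notation}

\begin{lemma}\label{Ldet}
We have $\det(\Lambda)=p^{2g+4\epsilon}$, where $\epsilon=\sum_{\alpha\in I}\epsilon(\alpha)$.
If $f=2$, then $\det(\Lambda)=p^N$ and the degree of every map $H_q\to E$ is divisible by $p$.
\end{lemma}

\begin{proof}
For a prime $\ell\ne p$, the map $\Lambda\otimes\ZZ_\ell\to\Hom(T_\ell\Jac(H_q),T_\ell E)$ is injective with torsion-free cokernel.
Both sides have rank $4g$, so it is an isomorphism.
The form on $\Lambda$ becomes the tensor product of two perfect alternating forms. Hence $\ell\nmid\det(\Lambda)$.

Let $W=W(k)$, and let $M$ and $M_E$ be the first crystalline cohomology groups of $H_q$ and $E$.
In the same way, $\Lambda\otimes\ZZ_p$ is the group of $W$-linear maps $M_E\to M$ that commute with the Frobenius $F$, and its form is the restriction of a perfect form on $\Hom_W(M_E,M)$.
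Choose a basis $\xi,F\xi$ of $M_E$ with $F^2\xi=p\xi$, and let $\tau=F^2/p$.
Evaluation on this basis identifies $\Hom_W(M_E,M)$ with $M\oplus M$.
It identifies $\Lambda\otimes\ZZ_p$ with the set of pairs $(m,Fm)$ such that $\tau m=m$.

Let $M'$ be the $W$-span of the fixed vectors of $\tau$ in $M$.
As $\tau$ has slope $0$, this is the largest $\tau$-stable sublattice of $M$.
The fixed vectors form a $W(\FF_{p^2})$-module, and $F$ is semilinear.
Multiplying $m$ by a scalar whose reduction is not in $\FF_p$ shows that the pairs $(m,Fm)$ span $M'\oplus FM'$ over $W$.
Since $\len(M'/FM')=g$, we obtain
\[
\operatorname{ord}_p\det(\Lambda)=2\len\bigl((M\oplus M)/(M'\oplus FM')\bigr)=2g+4\len(M/M').
\]

Under the diagonal automorphisms of $H_q$, we have $M=\bigoplus_{\alpha\in I}M_\alpha$, with each $M_\alpha$ of rank one.
The kernel of $F$ on $M/pM$ is $H^0(H_q,\Omega^1)$, whose characters are those with $s(\alpha)=1$.
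Therefore
\[
FM_\alpha=p^{(1+s(\alpha))/2}M_{p\alpha}
\quad\text{and}\quad
\tau^jM_\alpha=p^{\Sigma_{2j}(\alpha)/2}M_{p^{2j}\alpha}.
\]
So $M'=\bigoplus p^{\epsilon(\alpha)}M_\alpha$, which proves the first statement.

Suppose $f=2$.
Each orbit of $p$ on $I$ has four elements, and it can be indexed so that $s$ takes the values $-1,-1,1,1$.
Write $M_0,\ldots,M_3$ for the corresponding summands.
This orbit contributes
\[
pM_0\oplus M_1\oplus M_2\oplus M_3 \ \text{ to } M',
\qquad
pM_0\oplus pM_1\oplus M_2\oplus pM_3 \ \text{ to } FM'.
\]
Thus $\epsilon=g/2$ and $\det(\Lambda)=p^{4g}$.
The cup product pairs $M_i$ only with $M_{i+2}$, where indices are taken modulo $4$, so $M'\cup FM'\subset pW$.
For a map $\varphi:H_q\to E$, we have $\varphi^*\xi\cup F\varphi^*\xi=\deg(\varphi)\,(\xi\cup F\xi)$, and $\xi\cup F\xi$ is a unit.
Hence $p\mid\deg\varphi$.
\end{proof}

\begin{lemma}\label{Lwalk}
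The average of $\epsilon(\alpha)$ over $I$ is at most $6(\sqrt f+1)$.
\end{lemma}

\begin{proof}
Choose $a$ uniformly from $\{1,\ldots,q\}$.
Let $y_i=\{p^ia/n\}$ and $d_{i+1}=\lfloor py_i\rfloor$.
Then $d_1,\ldots,d_f$ are the base $p$ digits of $\lfloor qa/n\rfloor=a-1$, so they are independent and uniform.
Let $T_j=\sum_{i=1}^j\bigl(d_i-(p-1)/2\bigr)$.
Summing the identities $py_i=d_{i+1}+y_{i+1}$ gives
\[
U_j(a):=\sum_{i=0}^{j-1}(y_i-1/2)=\frac{T_j+y_j-y_0}{p-1}.
\]
By Doob's $L^2$ inequality, the mean of $\max_{j\le f}|T_j|$ is at most
\[
2\sqrt{f(p^2-1)/12}\le(p-1)\sqrt f.
\]
So the mean of $\max_{j\le f}|U_j(a)|$ is at most $\sqrt f+1$.

If $\alpha=(a,b,c)$ is uniform in $I$, then each coordinate is uniform among the non-zero residues, and $\Sigma_j(\alpha)=-2\bigl(U_j(a)+U_j(b)+U_j(c)\bigr)$.
By \eqref{Eperiod}, $\epsilon(\alpha)\le\max_{j\le f}|\Sigma_j(\alpha)|$. The lemma follows.
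\end{proof}

\subsection{The Normalized Minimum}

\begin{proof}[Proof of Theorem~\ref{Tlattice}]
Suppose $q=p^2$.
By Lemma~\ref{Ldet}, dividing the form by $p$ gives an even lattice of determinant $1$.
Its minimum is $2d(H_q,E)/p$, so the bounds in (i) follow from Theorem~\ref{Tmain}.
The comparison with $N^{3/4}/8$ holds because $N<2p^4$ and $2^{3/4}/8<2/9$.

For any $q$, Lemmas~\ref{Ldet} and~\ref{Lwalk} give
\[
\det(\Lambda)^{1/N}=p^{1/2+\epsilon/g}\le p^{1/2+12(\sqrt f+1)}\le p^{25\sqrt f}=\exp\bigl(25\sqrt{\log p\,\log q}\bigr).
\]
By Theorem~\ref{Tmain}, $\min(\Lambda)\ge 2n^2/9\ge N/9$.
Since $N\ge q^2$ and $25/\sqrt2<18$, this proves the inequality in (ii).
Minkowski's bound $\gamma(\Lambda)\le N$ gives the last assertion.
\end{proof}

\begin{example}
Let $q=4$. Theorem~\ref{Tmain} gives $d(H_4,E)\ge3$, and this degree is even by Lemma~\ref{Ldet}.
So the rescaled lattice is even, unimodular, of rank $24$, and without roots.
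This recovers the known fact that it is the Leech lattice.
For $q=32$, the lattice $\Lambda$ has rank $1984$.
Point counting shows that its minimum is at least $62$, and Theorem~\ref{Tmain} shows that it is exactly $242$.
\end{example}

\section{Remaining Cases}

We do not determine the exact minimum in Problem~\ref{problem} beyond the case in Theorem~\ref{Tmain}(ii).
The remaining gap is smallest when $q\equiv3\bmod4$ and $j(E)=1728$.
Then $H_q$ maps to the Fermat quartic with degree $(q+1)^2/16$, and the quartic is a double cover of $E$.
So $d(H_q,E)$ lies between $(q+1)^2/9$ and $(q+1)^2/8$.

In the case of Theorem~\ref{Tmain}(ii), Proposition~\ref{Pequality} shows that each minimal vector comes from an identity
\[
x^{q+1}+y^{q+1}+z^{q+1}=G(F_0,F_1,F_2),
\]
where $G$ is a smooth cubic and the $F_i$ are forms of degree $(q+1)/3$.
Classifying these identities would determine the kissing number.
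We do not know whether they all arise from the evident one by linear changes of coordinates.
We also do not know whether the analogue of Theorem~\ref{Tsuzuki} holds for the Ree curves.

\end{document}
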